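\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\overline}
\newcommand{\vep}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sB}{\mathscr B}
\newcommand{\sF}{\mathscr F}
\newcommand{\sO}{\mathscr O}

\begin{document}
\title{Nonpeak points without point derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a compact set $X$ in $\C^2$ for which $R(X)$ is strongly regular and has a nonpeak point carrying no nonzero point derivation, continuous or not. This settles the question, recorded as open by Feinstein and Heath, whether $M_x^2=M_x$ forces $x$ to be a peak point in a separable uniform algebra. We also obtain a separable uniform algebra with a nontrivial Gleason part, and a nontrivial polynomial hull in $\C^3$, with no nonzero point derivations anywhere. In the opposite direction, a maximal ideal of a uniform algebra that has an approximate identity always has a bounded one. The main construction applies Izzo's bound on K\"orner's functions to all fractional powers of $z$ at once.
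\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the extent to which the peak points of a uniform algebra can be recognized from the multiplicative structure of its maximal ideals. (Terminology is collected in Section~\ref{notation}.) The principal result is the following.

\begin{theorem}\label{main}
There is a uniform algebra on a compact metrizable space having a nonpeak point at which every point derivation is zero.
\end{theorem}

Point derivations are not assumed to be continuous. Write $M_x$ for the ideal of functions vanishing at $x$, and $M_x^2$ for the linear span of the products of two such functions, with no closure taken. Every point derivation at $x$ is zero exactly when $M_x^2=M_x$ \cite[p.~64]{Browder}.

By Cohen's factorization theorem this equality holds at every peak point. For $R(K)$, with $K$ a compact planar set, it holds only at peak points \cite[Corollary~3.3.11]{Browder}. For general uniform algebras the converse fails, as Cole showed \cite{Cole} (see also \cite{Ouzomgi}), but the known counterexamples are not separable. Cole gives every function a square root by an iteration of uncountable length. Stopping after countably many steps gives a separable algebra in which the squares are dense, and on its face this excludes only the \emph{bounded} point derivations. The distinction is a real one: Wermer's Swiss cheese \cite{Wermer} has no nonzero bounded point derivations, but has unbounded ones at every nonpeak point. The separable case has remained open.

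\begin{question}\cite[Section~3.1]{FH}
In a separable uniform algebra, does $M_x^2=M_x$ imply that $x$ is a peak point?
\end{question}

Theorem~\ref{main} says that the answer is no. Our example is more specific, and it shows that the planar theorem breaks down in two variables.

\begin{theorem}\label{main-plus}
There are a compact set $X\subset\C^2$ and a point $x\in X$ such that $R(X)$ is strongly regular, $x$ is not a peak point for $R(X)$, and every $f\in M_x$ can be written as $f=g_1h_1+g_2h_2$ with $g_1,g_2,h_1,h_2\in M_x$.
\end{theorem}

Point derivations can also be removed from all points simultaneously. Ghosh and Izzo \cite[Theorem~1.2]{GI} found a uniform algebra with a nontrivial Gleason part and no nonzero point derivations, on a space not required to be metrizable. Cole, Ghosh, and Izzo \cite{CGI}, strengthening Stolzenberg's hull without analytic discs \cite{Stolzenberg}, found a nontrivial polynomial hull with no nonzero bounded point derivations. We make the first example separable, and we remove the word ``bounded'' from the second.

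\begin{theorem}\label{part}
There is a strongly regular uniform algebra on a compact metrizable space that has a nontrivial Gleason part and no nonzero point derivations.
\end{theorem}

\begin{theorem}\label{hull}
There is a compact set $Y\subset\C^3$ with $\widehat Y\neq Y$ such that $P(Y)$ has no nonzero point derivation at any point of $\widehat Y$.
\end{theorem}

Several conditions lie between the existence of a bounded approximate identity in $M_x$ and the equality $M_x^2=M_x$. Dales, Feinstein, and Pham \cite{DFP} study these factorization properties for commutative Banach algebras. Our last results show that Theorem~\ref{main-plus} cannot be pushed to the top of this scale.

\begin{theorem}\label{ai}
Let $A$ be a uniform algebra on $X$, and let $x\in X$. If $f\in\ol{fM_x}$ for every $f\in M_x$, then $x$ is a generalized peak point. In particular, if $M_x$ has an approximate identity, then it has a bounded one.
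\end{theorem}

\begin{corollary}\label{null}
In a uniform algebra on a compact metrizable space, null sequences factor in $M_x$ if and only if $x$ is a peak point.
\end{corollary}

Theorem~\ref{ai} also decides the two implications between regularity conditions that are left open in \cite[Section~3.2.2]{FH}.

\begin{corollary}\label{ditkin}
Every Ditkin uniform algebra is a strong Ditkin algebra. A strongly regular uniform algebra need not be a Ditkin algebra.
\end{corollary}

We do not know whether, in Theorem~\ref{main-plus}, one product can replace two.

The proof of Theorem~\ref{main-plus} starts from Izzo's construction of a nontrivial strongly regular $R(K)$ \cite{Izzo}. The cutoff functions of McKissick \cite{McK} and K\"orner \cite{Korner} are necessarily large near a nonpeak point. Izzo's idea was to bound them, and to absorb the bound in the decay of $z^2$. Because the bound is independent of scale, at a single point it can be absorbed by $|z|^q$ for every $q>0$, without turning that point into a peak point. We therefore adjoin to $R(K)$ the roots of $z$, and nothing else. The resulting algebra contains uniformly bounded functions that vanish near the point and have modulus at least $1$ outside an arbitrarily small neighborhood of it. With these we cut any $f\in M_x$ into small pieces supported on shrinking annuli, and factor each piece. Alternate pieces have disjoint supports, so the infinite sum collapses to two products. Adjoining roots is Cole's method, and square roots of Swiss cheeses were used for a different purpose by Feinstein and Izzo \cite{FI}.

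Section~\ref{korner} contains the estimate for fractional powers and produces the planar set. The factorization criterion is proved in Section~\ref{criterion}, and Theorem~\ref{main-plus} in Section~\ref{proof}. Theorems~\ref{part} and~\ref{hull} occupy Sections~\ref{gleason} and~\ref{hulls}. Theorem~\ref{ai} and its corollaries are proved in Section~\ref{identities}. The last two sections make no use of K\"orner's functions.

\section{Terminology and Notation}\label{notation}

Compact spaces are Hausdorff, $\|\cdot\|$ is the supremum norm, $D$ is the open unit disc, and $r(\Delta)$ is the radius of a disc $\Delta$. For compact $X\subset\C^n$, the algebras $P(X)$ and $R(X)$ are the uniform closures on $X$ of the polynomials and of the quotients of polynomials with denominator zero free on $X$. The polynomial hull $\widehat X$ is the maximal ideal space of $P(X)$.

Let $A$ be a uniform algebra on $X$. The ideal $J_x$ consists of the functions in $A$ that vanish near $x$. We say that $A$ is
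\begin{enumerate}
\item[(a)] \emph{natural} if its maximal ideal space is $X$;
\item[(b)] \emph{normal} if for all disjoint closed $E,E'\subset X$ some function in $A$ is $1$ on $E$ and $0$ on $E'$;
\item[(c)] \emph{strongly regular at $x$} if $\ol{J_x}=M_x$, and \emph{strongly regular} if this holds for all $x$;
\item[(d)] a \emph{Ditkin algebra} if $f\in\ol{fJ_x}$ whenever $x\in X$ and $f\in M_x$;
\item[(e)] a \emph{strong Ditkin algebra} if it is strongly regular and every $M_x$ has a bounded approximate identity.
\end{enumerate}
Strongly regular algebras are normal \cite[Corollary~1]{Wilken}, and normal algebras are natural \cite[Theorem~27.3]{Stout}.

We shall divide in normal algebras as follows. Suppose that $F,g\in A$ and that $g$ is zero free on the closed support $E$ of $F$. Then $g$ and the functions vanishing on $E$ have no common zero, so they generate the unit ideal. Hence $ag=1$ on $E$ for some $a\in A$. Thus $F/g$, extended by zero off $E$, equals $aF$ and lies in $A$.

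A \emph{point derivation} at a character $\varphi$ is a linear functional $d$ with $d(fg)=d(f)\varphi(g)+\varphi(f)d(g)$. Two characters are in the same \emph{Gleason part} if their distance in $A^*$ is less than $2$.

A point $x$ is a \emph{peak point} if some $f\in A$ has $f(x)=1$ and $|f|<1$ elsewhere. It is a \emph{generalized peak point} if $\{x\}$ is an intersection of peak sets; for metrizable $X$ the two notions agree. The following are equivalent: $x$ is a generalized peak point; the point mass is the only probability measure on $X$ representing $x$; $M_x$ has a bounded approximate identity (see \cite{Browder} and \cite[Theorem~4.3.5]{Dales}). By Cohen's theorem \cite[Section~2.9]{Dales} these conditions imply that \emph{null sequences factor} in $M_x$. This means that every null sequence $(f_n)$ in $M_x$ has the form $(gh_n)$, with $g\in M_x$ and $(h_n)$ a null sequence in $M_x$.

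\section{K\"orner's functions and fractional powers}\label{korner}

We take two results from Izzo's paper. The first is part of \cite[Lemma~3.1]{Izzo}.

\begin{lemma}\label{izzo-bound}
There is a constant $C_1$ with the following property. For each $0<\vep<1$ there are open discs $\Delta_k\subset\{1/2<|z|<1\}$ with $\sum r(\Delta_k)\le\vep$, and a function $f_\vep$ on $\C\sm\bigcup\Delta_k$ that is a uniform limit of rational functions with poles in $\bigcup\Delta_k$, such that $f_\vep(0)=1$, $f_\vep=0$ outside $D$, and $\|f_\vep\|\le C_1/\vep$.
\end{lemma}

The second combines \cite[Theorem~1.2 and Lemma~5.2]{Izzo}.

\begin{theorem}\label{izzo-cheese}
There are open discs $D_k$ with $\sum r(D_k)<1/2$ such that $R(K)$ is strongly regular for every nonempty compact set $K\subset\ol D\sm\bigcup D_k$.
\end{theorem}

The next lemma is the analogue of \cite[Lemma~4.2]{Izzo} with $z^2$ replaced by fractional powers. One function $h$ serves for all exponents.

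\begin{lemma}\label{fractional}
Let $0<\vep<1$ and $\sigma>0$. There are open discs contained in $\{\sigma<|z|<2\sigma\}$, with sum of radii at most $4\sigma\vep$, and a function $h$ on the complement of their union, with the following properties. The function $h$ is a uniform limit of rational functions with poles in the discs, $h=0$ on $\{|z|\le\sigma\}$, and
\begin{equation}\label{estimate}
|z|^q\,|1-h(z)|\le(1+C_1)\,\vep^{-1}(2\sigma)^q\qquad(0<q\le1).
\end{equation}
\end{lemma}

\begin{proof}
Take the images of the discs of Lemma~\ref{izzo-bound} under $z\mapsto\sigma/z$. On $\{1/2<|z|<1\}$ this map increases lengths by a factor of at most $4\sigma$. Put $h(z)=f_\vep(\sigma/z)$ and $h(0)=0$. Only (\ref{estimate}) needs comment. Since $f_\vep$ is holomorphic on $\{|w|<1/2\}$ and $f_\vep(0)=1$, the Schwarz lemma gives
\[
|1-f_\vep(w)|\le(1+C_1)\,\vep^{-1}\min\{1,2|w|\}
\]
wherever $f_\vep$ is defined. Now set $w=\sigma/z$ and use $\min\{1,t\}\le t^q$.
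\end{proof}

\begin{proposition}\label{cheese}
There is a compact set $K$ with $0\in K\subset\{|z|\le2\}$ such that:
\begin{enumerate}
\item[(i)] $R(K)$ is strongly regular.
\item[(ii)] There are functions $h_j\in R(K)$, each vanishing near $0$, such that $|z|^q(1-h_j)\to0$ uniformly on $K$ for every $0<q\le1$.
\item[(iii)] There are an open set $U\ni0$ and a number $\delta>0$ such that no rational function $f$ with poles off $K$ satisfies $f(0)=1$, $|f|<2$ on $K$, and $|f|<\delta$ on $K\sm U$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $\ol D\sm\bigcup D_k$ of Theorem~\ref{izzo-cheese} has positive area. By Tonelli's theorem it contains a point $a$, lying on none of the circles $\partial D$, $\partial D_k$, with
\[
\sum_k\int_{\partial D_k}\frac{|dz|}{|z-a|}<\infty.
\]
Translate $a$ to the origin. For each $j\ge1$, delete also the discs given by Lemma~\ref{fractional} with $\vep=2^{-j}$ and $\sigma=2^{-j^2}$, and call the corresponding function $h_j$. Let $K$ be what remains. Then (i) follows from Theorem~\ref{izzo-cheese}. The right side of (\ref{estimate}) is $(1+C_1)2^{j+q-qj^2}$, which gives (ii).

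Let $\nu$ be the sum of the measures $|dz|/(2\pi|z|)$ on the outer circle and on the boundaries of all the deleted discs. The discs added at stage $j$ contribute mass at most $4\cdot2^{-j}$, so $\nu$ is finite. Choose $U$ and $\delta$ with $\nu(U)<1/4$ and $\delta\nu(\C)<1/2$.

Suppose that $f$ were as in (iii). Enumerate the deleted discs, and let $\Omega_m$ be the closed outer disc with the first $m$ of them removed. For large $m$, compactness shows that $f$ has no poles on $\Omega_m$, that $|f|<2$ on $\Omega_m$, and that $|f|<\delta$ on $\Omega_m\sm U$. Cauchy's formula on $\Omega_m$ then gives
\[
1=|f(0)|\le\int_{\Omega_m}|f|\,d\nu\le2\nu(U)+\delta\nu(\C)<1,
\]
which is absurd.
\end{proof}

\section{A criterion for factorization}\label{criterion}

We first observe that strong regularity allows a germ to be represented by a small function with small support.

\begin{lemma}\label{germ}
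Let $A$ be normal, and strongly regular at $x$. Given $f\in M_x$, a neighborhood $U$ of $x$, and $\delta>0$, there is $r\in A$ that agrees with $f$ near $x$, vanishes off $U$, and has $\|r\|<\delta$.
\end{lemma}

\begin{proof}
Choose $s\in A$ equal to $1$ near $x$ and to $0$ off $U$. Then choose $b\in J_x$ with $\|f-b\|<\delta/\|s\|$, and put $r=s(f-b)$.
\end{proof}

\begin{theorem}\label{two-products}
Let $A$ be normal, and strongly regular at $x$. Suppose there are a neighborhood $W$ of $x$ and a constant $C$ such that for each compact $E\subset W\sm\{x\}$ some $u\in J_x$ satisfies
\begin{equation}\label{modulus}
\|u\|\le C\qquad\text{and}\qquad|u|\ge1\ \text{ on }E.
\end{equation}
Then every element of $M_x$ is a sum of two products of elements of $M_x$.
\end{theorem}

Only the modulus of $u$ is controlled in (\ref{modulus}). If $u$ could be taken equal to $1$ on $E$, then $x$ would be a generalized peak point.

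\begin{proof}
Fix $f\in M_x$ and put $r_0=f$. At step $n=1,2,\ldots$ we choose, in this order, a function $s_n\in A$, a closed neighborhood $U_n$ of $x$, a function $r_n\in A$, and functions $g_{n-1},h_{n-1}\in J_x$. Writing $L_n=\max_{k\le n}\|s_k\|\ge1$, we require:
\begin{enumerate}
\item[(a)] $W\supset U_1\supset\cdots\supset U_n$, $s_n=1$ on $U_n$, and $s_ng_k=0$ for $k\le n-2$;
\item[(b)] $r_n=f$ near $x$, $r_n=0$ off $U_n$, and $\|r_n\|\le4^{-n}/L_n$;
\item[(c)] $r_{n-1}-r_n=g_{n-1}h_{n-1}$, and $g_{n-1}$ is zero free on the support of $h_{n-1}$.
\end{enumerate}
The functions $g_0,\ldots,g_{n-2}$ vanish on a common neighborhood of $x$, so normality provides (a). Lemma~\ref{germ} provides (b).

For (c), put $k=n-1$ and let $E$ be the support of $r_k-r_{k+1}$. This compact set does not contain $x$. If $k=0$, let $h_0=r_0-r_1$, and let $g_0\in J_x$ be equal to $1$ on $E$. If $k\ge1$, then $E\subset U_k\subset W$. Take $u$ as in (\ref{modulus}) and set
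\[
g_k=2^{-k}L_k^{-1}s_ku,\qquad h_k=(r_k-r_{k+1})/g_k,
\]
with $h_k=0$ off $E$. On $E$ we have $|g_k|\ge2^{-k}/L_k$. So $h_k\in J_x$ by the remark on division in Section~\ref{notation}, and
\[
\|g_k\|\le C2^{-k},\qquad\|h_k\|\le2^kL_k\cdot2\cdot4^{-k}L_k^{-1}=2^{1-k}.
\]
This completes the construction.

If $k\le n-2$, then $g_n$ is a multiple of $s_n$, so $g_kg_n=0$ by (a). It follows from (c) that $g_kh_n=g_nh_k=0$. Since $r_n\to0$, we obtain
\[
f=\sum_{k\ge0}g_kh_k=\Bigl(\sum_{k\text{ even}}g_k\Bigr)\Bigl(\sum_{k\text{ even}}h_k\Bigr)+\Bigl(\sum_{k\text{ odd}}g_k\Bigr)\Bigl(\sum_{k\text{ odd}}h_k\Bigr).
\]
All four series converge absolutely in $M_x$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

Let $K$ and $h_j$ be as in Proposition~\ref{cheese}. Put $K_n=\{\zeta:\zeta^{2^n}\in K\}$ and
\[
X=\{(\zeta_0,\zeta_1,\ldots):\zeta_0\in K\text{ and }\zeta_{n+1}^2=\zeta_n\text{ for all }n\}.
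\]
This is a compact metrizable space, and $x=(0,0,\ldots)$ is its only point with $\zeta_0=0$. The coordinate $\zeta_n$ maps $X$ onto $K_n$. The algebras $A_n=\{f\circ\zeta_n:f\in R(K_n)\}$ increase with $n$, and we let $A$ be the closure of their union.

With $m=2^n$, every rational function $\phi$ with poles off $K_n$ can be written as
\begin{equation}\label{basis}
\phi(\zeta)=\sum_{l=0}^{m-1}b_l(\zeta^m)\,\zeta^l,
\end{equation}
where the $b_l$ are rational with poles off $K$. Here $b_0(z)$ is the average of $\phi$ over the $m$th roots of $z$.

\begin{lemma}\label{sr}
The algebra $A$ is strongly regular.
\end{lemma}

\begin{proof}
For $y\in X$, the union of the ideals $M_y\cap A_n$ is dense in $M_y$. So it is enough to show that each $R(K_n)$ is strongly regular. Let $a\in K_n$. The function $\zeta-a$ generates $M_a$ as a closed ideal, so we must show that $\zeta-a\in\ol{J_a}$.

If $a=0$, the functions $\zeta\,h_j(\zeta^m)$ lie in $J_0$. They converge to $\zeta$ by Proposition~\ref{cheese}(ii) with $q=1/m$.

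Let $a\ne0$. Strong regularity of $R(K)$ gives $\zeta^m-a^m\in\ol{J_a}$. Choose $k\in R(K)$ equal to $1$ near $a^m$ and supported in the disc $\{|z-a^m|<|a|^m/2\}$. Let $\rho$ be the branch of $z^{1/m}$ on this disc with $\rho(a^m)=a$. Taylor expansion shows that each $k\rho^{-l}$, extended by zero, lies in $R(K)$. The function
\[
e(\zeta)=\frac1m\sum_{l=0}^{m-1}\zeta^l\,(k\rho^{-l})(\zeta^m)
\]
therefore lies in $R(K_n)$. It equals $1$ near $a$ and vanishes at the other $m$th roots of $a^m$. Thus $\ol{J_a}$ contains both $1-e$ and $\zeta^m-a^m$, and its only zero is $a$. Since $R(K_n)$ is natural, the polynomial $(\zeta^m-a^m)/(\zeta-a)$ is invertible modulo $\ol{J_a}$. Hence $\zeta-a\in\ol{J_a}$.
\end{proof}

\begin{lemma}\label{generator}
There is $w\in A$ such that the algebra $A_0[w]$ is dense in $A$.
\end{lemma}

\begin{proof}
By (\ref{basis}), $A$ is generated by $A_0$ and the functions $\zeta_i$. The sets
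\[
\{w\in A:\operatorname{dist}(\zeta_i,A_0[w])<1/k\}\qquad(i,k\ge1)
\]
are open, so by Baire's theorem it suffices to show that they are dense. Every element of $A$ is close to some $\phi\circ\zeta_n$, where $n\ge i$ and $\phi$ is rational with poles off $K_n$. We show that after a small change in $\phi$ we have $\zeta_n\in A_0[\phi\circ\zeta_n]$. This is enough, since $\zeta_i$ is a power of $\zeta_n$.

Let $m=2^n$ and $\omega=e^{2\pi\sqrt{-1}/m}$. For $0\le j<l<m$ the function
\[
\psi_{jl}(\zeta)=\frac{\phi(\omega^l\zeta)-\phi(\omega^j\zeta)}{(\omega^l-\omega^j)\zeta}
\]
is rational with poles off $K_n$. As $R(K_n)$ is normal, $K_n$ has empty interior, and so $\psi_{jl}(K_n)$ is nowhere dense. Adding $c\zeta$ to $\phi$ adds $c$ to each $\psi_{jl}$. We may therefore assume that all the $\psi_{jl}$ are zero free on $K_n$.

Use (\ref{basis}) to write $\phi(\zeta)^p=\sum_lb_{pl}(\zeta^m)\zeta^l$ for $0\le p<m$. Substituting $\omega^j\zeta$ for $\zeta$ and comparing Vandermonde determinants gives
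\[
\det\bigl(b_{pl}(\zeta^m)\bigr)=\prod_{j<l}\psi_{jl}(\zeta).
\]
So the matrix $(b_{pl})$ is invertible over $R(K)$, and $\zeta_n\in A_0[\phi\circ\zeta_n]$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{main-plus}]
Suppose that $x$ were a peak point for $A$. Take $U$ and $\delta$ from Proposition~\ref{cheese}(iii). By approximating a high power of a peaking function we would obtain, for some $n$, a rational function $\phi$ with poles off $K_n$ such that $\phi(0)=1$, $|\phi|<2$ on $K_n$, and $|\phi(\zeta)|<\delta$ whenever $\zeta^{2^n}\in K\sm U$. The average $b_0$ in (\ref{basis}) would then contradict Proposition~\ref{cheese}(iii). So $x$ is not a peak point.

Next let $E\subset X\sm\{x\}$ be compact. Then $|\zeta_0|$ is bounded below on $E$, so $|\zeta_n|\ge3/4$ on $E$ for some $n$. By Proposition~\ref{cheese}(ii) there is $j$ with $\|\zeta_n(1-h_j\circ\zeta_0)\|\le1/4$. The function $u=2\zeta_n\cdot(h_j\circ\zeta_0)$ lies in $J_x$, has norm at most $5$, and satisfies $|u|\ge1$ on $E$. By Lemma~\ref{sr} and Theorem~\ref{two-products}, every element of $M_x$ is a sum of two products. This proves Theorem~\ref{main}.

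Finally, take $w$ as in Lemma~\ref{generator}. The map $(\zeta_0,w)$ is injective, and we use it to identify $X$ with a compact subset of $\C^2$. Then $R(X)$ contains $A_0$ and $w$, so it contains $A$. Conversely $A$ is natural, so it contains the reciprocal of every polynomial that is zero free on $X$. Hence $A=R(X)$.
\end{proof}

\section{A Gleason part without point derivations}\label{gleason}

We use Cole's square root extensions \cite{Cole}, \cite[Section~19]{Stout}. Following Feinstein \cite{F1} and Izzo \cite[Section~7]{Izzo}, we adjoin roots only to functions that vanish near a prescribed set. Algebras of this kind are thus not new. What is new is the absence of point derivations.

Given a uniform algebra on a compact metrizable space and a countable subset $\sF$ of it, the $\sF$-extension lives on the space of pairs $(y,(t_f)_{f\in\sF})$ with $t_f^2=f(y)$. It is generated by the original algebra and the coordinates $t_f$. The new space is metrizable, and normality is preserved \cite[Theorem~2.4]{F1}. For a sequence of such extensions, the direct limit algebra admits a linear map of norm one onto the initial algebra, given by averaging over fibers \cite[Lemma~19.3]{Stout}.

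\begin{proof}[Proof of Theorem~\ref{part}]
Let $K$ be as in Proposition~\ref{cheese}. The origin is not a peak point for $R(K)$, so its Gleason part has positive area \cite[Corollary~26.13]{Stout}. Choose distinct points $x_1,x_2$ of this part. Put $B_0=R(K)$ and $Y_0=K$.

Suppose that the normal algebra $B_m$ on $Y_m$ has been defined, and let $F_m\subset Y_m$ be the set of points over $x_1$ and $x_2$. By normality and second countability there is a countable set $\sF_m\subset B_m$ of functions, each vanishing near $F_m$, with this property: if $E,E'\subset Y_m$ are disjoint compact sets and $E\cap F_m=\emptyset$, then some member of $\sF_m$ is $1$ near $E$ and $0$ on $E'$. For $m\ge1$ we also put in $\sF_m$ the roots adjoined at the previous step. Let $B_{m+1}$ be the $\sF_m$-extension of $B_m$.

Let $B$, on the metrizable space $Y$, be the direct limit. Let $\pi:Y\to K$ be the projection and $T:B\to R(K)$ the averaging map. Every adjoined root vanishes over $x_i$, so $\pi^{-1}(x_i)$ is a single point $y_i$, and $(Tf)(x_i)=f(y_i)$. Hence the distance from $y_1$ to $y_2$ in $B^*$ is at most the distance from $x_1$ to $x_2$ in $R(K)^*$. Thus $y_1$ and $y_2$ lie in one Gleason part.

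Let $E,E'\subset Y$ be disjoint compact sets with $y_1,y_2\notin E$. The images in some $Y_m$ of $E$ and of $E'\cup\{y_1,y_2\}$ are disjoint. So some $f\in B$ is $1$ near $E$, is $0$ on $E'$ and near $y_1,y_2$, and has a $2^k$th root in $B$ for every $k$. A sufficiently high root $u$ satisfies
\begin{equation}\label{root}
\|u\|\le2,\qquad|u|=1\text{ on }E,\qquad u=0\text{ on }E'\text{ and near }y_1,y_2.
\end{equation}
Near $E$ it takes only finitely many values, so it is locally constant there.

Let $y\ne y_1,y_2$. Taking $E=\{y\}$ and rotating $u$, we get $u=1$ near $y$. For $f\in M_y$ we have $f(1-u)\in J_y$ and $\|fu\|\le2\sup_{Y\sm E'}|f|$. As $E'$ is an arbitrary compact subset of $Y\sm\{y\}$, the algebra $B$ is strongly regular at $y$. The functions $1-u$ also verify (\ref{modulus}) at $y$, with $C=3$.

Now consider $y_i$. All the adjoined roots vanish near $y_1$ and $y_2$. So the functions $a\circ\pi+b$, with $a\in R(K)$ and $b\in J_{y_1}\cap J_{y_2}$, are dense in $B$. Strong regularity of $B$ at $y_i$ therefore follows from that of $R(K)$ at $x_i$. Condition (\ref{modulus}) at $y_i$ follows from (\ref{root}), with $W$ the complement of the other point.

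Thus $B$ is strongly regular, hence normal and natural, and Theorem~\ref{two-products} applies at every point of $Y$.
\end{proof}

\section{A hull without point derivations}\label{hulls}

An algebra with points off its Shilov boundary is not normal, so products cannot be merged by means of disjoint supports. We merge them by B\'ezout identities instead, again treating even and odd steps separately.

\begin{lemma}\label{bezout}
Let $\sB$ be a unital subalgebra of a uniform algebra $A$. Suppose that
\begin{enumerate}
\item[(i)] the squares of elements of $\sB$ are dense in $A$;
\item[(ii)] for all $g_1,g_2\in\sB$ there are $d,r_1,r_2,p_1,p_2\in\sB$ with $g_j=dr_j$ and $p_1r_1+p_2r_2=1$.
\end{enumerate}
Then each element of a maximal ideal $M$ of $A$ is a sum of four products of elements of $M$.
\end{lemma}

\begin{proof}
Let $M=\ker\varphi$. If $f\in M$ and $v\in\sB$ has $v^2$ close to $f$, then $\varphi(v)$ is small, so $(v-\varphi(v))^2$ is also close to $f$. Thus the squares of elements of $M\cap\sB$ are dense in $M$.

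For pairs write $a\cdot b=a_1b_1+a_2b_2$ and $a^\perp=(-a_2,a_1)$. Call $P=(g,h)$ \emph{admissible} if $g_1,g_2\in M\cap\sB$ and $h_1,h_2\in g_1\sB+g_2\sB$. For such $P$, use (ii) to write $g=dr$ with $p\cdot r=1$. Then $h=dk$ for some pair $k$ in $\sB$. Given $w\in M\cap\sB$, set
\[
g'=g+w\,p^\perp,\qquad h'=h+w\bigl(r^\perp-(p^\perp\cdot k)\,p\bigr).
\]
Since $r\cdot r^\perp=p\cdot p^\perp=0$ and $p^\perp\cdot r^\perp=1$, expansion gives
\[
g'\cdot h'=g\cdot h+w^2.
\]
Also $p\cdot g'=d$ and $r^\perp\cdot g'=w$, so $P'=(g',h')$ is admissible. Each entry of $P'-P$ has norm at most $C(P)\|w\|$, where $C(P)\ge1$ does not depend on $w$.

Fix $f\in M$, and let $P_{-1}=P_0=0$ and $\delta_0=1$. For $n\ge1$ put
\[
\delta_n=\min\{\delta_{n-1},\,4^{-n}C(P_{n-1})^{-2}\}.
\]
Choose $w_n\in M\cap\sB$ with $\|f-w_1^2-\cdots-w_n^2\|\le\delta_n$, and let $P_n$ be obtained from $P_{n-2}$ by the step above with $w=w_n$. Then $\|w_{n+1}\|^2=\|w_{n+1}^2\|\le2\delta_n$. So the entries of $P_{n+1}-P_{n-1}$ have norm at most $\sqrt2\cdot2^{-n}$. The even and the odd $P_n$ therefore converge, say to $(g,h)$ and $(\tilde g,\tilde h)$, with entries in $M$, and $f=g\cdot h+\tilde g\cdot\tilde h$.
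\end{proof}

The algebra to which we apply the lemma is a Cole extension of the disc algebra. It is embedded by adding roots with small coefficients, a device familiar from \cite{Wermer2}.

\begin{proof}[Proof of Theorem~\ref{hull}]
We construct open Riemann surfaces $\Sigma_n$, possibly disconnected, each with a proper holomorphic map $z:\Sigma_n\to\C$. Let $\sO_n$ be the algebra of holomorphic functions on $\Sigma_n$, and let $X_n=\{|z|\le1\}\subset\Sigma_n$. Start with $\Sigma_0=\C$. Given $\phi_n\in\sO_n$, choose $c_n$ with $|c_n|<2^{-n}$ such that $0$ is a regular value of $\phi_n+c_n$, and put
\[
\Sigma_{n+1}=\{(p,t)\in\Sigma_n\times\C:t^2=\phi_n(p)+c_n\}.
\]
We regard $\sO_n$ as a subalgebra of $\sO_{n+1}$. By dovetailing, we choose the $\phi_n$ so that for each $m$ they run infinitely often through a countable subset of $\sO_m$ that is dense for the supremum norm on $X_m$.

Let $X$ be the inverse limit of the $X_n$, let $\sB$ be the image of $\bigcup\sO_n$ in $C(X)$, and let $A=\ol{\sB}$. Condition (i) of Lemma~\ref{bezout} holds by construction. For (ii) we work on one component of $\Sigma_n$ at a time. If $g_1=g_2=0$ there, take $d=0$ and $r=p=(1,0)$. Otherwise the Weierstrass theorem \cite[Section~26]{Forster} gives a greatest common divisor $d$. The quotients $r_j=g_j/d$ have no common zero, so they generate the unit ideal by Cartan's Theorem~B. Hence $A$ has no nonzero point derivation at any character.

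We next find $v_n,w_n\in\sO_n$ such that $(z,v_n,w_n)$ is an injective immersion of $\Sigma_n$ in $\C^3$. Let $v_0=w_0=0$. Given $v_n$ and $w_n$, the map $(z,v_n,w_n,t)$ is an injective immersion of $\Sigma_{n+1}$ in $\C^4$. Put $v_{n+1}=v_n+at$ and $w_{n+1}=w_n+bt$. If two distinct points have the same image under $(z,v_{n+1},w_{n+1})$, then they have the same value of $z$ and different values of $t$, and
\[
(a,b)=-(\Delta v_n,\Delta w_n)/\Delta t,
\]
where $\Delta$ denotes the difference of the values at the two points. Pairs of points with the same value of $z$ form a one-dimensional analytic set, so this excludes only a null set of $(a,b)\in\C^2$. The immersion property can fail only at the countably many critical points of $z$, each of which excludes at most one $(a,b)$. So arbitrarily small choices of $(a,b)$ work.

Since $z$ is proper, the image of $\Sigma_n$ is a closed submanifold of $\C^3$, and every holomorphic function on it extends to an entire function. At stage $n$ we can thus choose polynomials in $z,v_n,w_n$ that approximate $\phi_0,\ldots,\phi_n$ within $2^{-n}$ on $X_n$. Take the later pairs $(a,b)$ so small that $v_n$ and $w_n$ converge uniformly to some $v,w\in A$, and that the same polynomials in $z,v,w$ give errors less than $2^{1-n}$. Then $z,v,w$ generate $A$.

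Let $Y$ be the image under $(z,v,w)$ of $\{|z|=1\}\subset X$. By the maximum principle on the surfaces $\Sigma_n$, every function in $A$ attains its norm on $\{|z|=1\}$. Hence $P(Y)$ is isometrically isomorphic to $A$, and $\widehat Y$ contains the image of all of $X$. That image includes points with $z=0$, so $\widehat Y\ne Y$.
\end{proof}

\section{Approximate identities and peak points}\label{identities}

In Lemma~\ref{fractional} the decay of a function compensates for the size of a cutoff. We now show that at a nonpeak point there is always a function for which no such compensation is possible.

Fix a uniform algebra $A$ on $X$ and a point $x\in X$. For a lower semicontinuous function $W$ on $X$ that is bounded above and bounded away from zero, put
\[
N(W)=\sup\{|g(x)|:g\in A,\ |g|\le W\}.
\]
Every regular complex measure $\tau$ representing $x$ satisfies $N(W)\le\int W\,d|\tau|$. Equality holds for some $\tau$, by the Hahn--Banach theorem applied to $C(X)$ with the norm $\sup|g|/W$. For $f\in M_x$, $\vep>0$, and $L\ge12$ we use the weight
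\[
W[f,\vep,L]=\begin{cases}L/\vep&\text{where }|f|<\vep,\\1/|f|&\text{where }|f|\ge\vep.\end{cases}
\]

\begin{lemma}\label{step}
Let $W=W[f,\vep,L]$, and suppose that $N(W)\le1/\vep$. Given $0<\vep'\le\vep/2$, $L'\ge12$, and $\eta>0$, there is $f'\in M_x$ with $\|f'-f\|\le4\vep$ such that $W'=W[f',\vep',L']$ satisfies
\[
N(W')\le(1-6/L)^{-1}N(W)+\eta.
\]
\end{lemma}

\begin{proof}
Choose a representing measure $\tau$ with $\int W\,d|\tau|=N(W)$. For small $\theta>0$, choose $v\in A$ with $|v|\le W$ and $|v(x)|>N(W)-\theta$. Then $\int(W-|v|)\,d|\tau|<\theta$. So the set $Z=\{|v|<\frac34W\}$ satisfies $|\tau|(Z)\le4\theta/\inf W$. Note that $|v(x)|\le1/\vep$, and put
\[
f'=f+\frac{3\vep^2}{L}\bigl(v-v(x)\bigr).
\]

Where $|f|\ge\vep$ we have $|f'-f|\le6\vep/L\le6|f|/L$. There $|f'|\ge(1-6/L)|f|\ge\vep'$, and so $W'\le(1-6/L)^{-1}W$.

Where $|f|<\vep$ we have $|f'-f|\le3\vep+3\vep/L\le4\vep$. At such points outside $Z$,
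\[
|f'|\ge\tfrac94\vep-\tfrac14\vep-\vep=\vep,
\]
and so $W'\le1/\vep\le W$.

Finally, $W'\le L'/\vep'$ everywhere. Therefore
\[
N(W')\le\int W'\,d|\tau|\le(1-6/L)^{-1}N(W)+(L'/\vep')\,|\tau|(Z).
\]
The last term is less than $\eta$ if $\theta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ai}]
Suppose that $x$ is not a generalized peak point. Then $x$ has a representing probability measure other than the point mass. Removing its atom at $x$ and normalizing gives one, $\sigma$, with $\sigma(\{x\})=0$. Choose an open set $U\ni x$ with $\sigma(U)<1/12$, and finitely many functions in $M_x$ with no common zero off $U$. By Fubini's theorem, almost every linear combination $f_0$ of them satisfies $\sigma(\{f_0=0\})<1/12$. Fix such an $f_0$. By dominated convergence,
\[
\vep\int W[f_0,\vep,12]\,d\sigma\longrightarrow12\,\sigma(\{f_0=0\})<1\qquad(\vep\to0).
\]
So there is $\vep_0>0$ for which $W_0=W[f_0,\vep_0,12]$ satisfies $N(W_0)\le1/\vep_0$.

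Put $C=4(N(W_0)+1)$ and $L_n=12\cdot2^n$, and choose positive numbers $\vep_n\le\min\{\vep_{n-1}/2,1/C\}$. Applying Lemma~\ref{step} repeatedly, we obtain $f_n\in M_x$ and $W_n=W[f_n,\vep_n,L_n]$ with $\|f_{n+1}-f_n\|\le4\vep_n$ and
\[
N(W_{n+1})\le(1-2^{-n-1})^{-1}N(W_n)+2^{-n-1}.
\]
Since $\prod_{n\ge0}(1-2^{-n-1})>1/4$, we have $N(W_n)\le C\le1/\vep_n$ for $n\ge1$. So the hypothesis of the lemma holds at every step.

The $f_n$ converge to some $f\in M_x$, with $\|f-f_n\|\le8\vep_n$. Hence
\[
1/W_n\le\max\{|f_n|,\vep_n\}\le|f|+8\vep_n.
\]
For $g\in M_x$ the function $1-g$ takes the value $1$ at $x$, and so
\[
1\le N(W_n)\,\sup_X\frac{|1-g|}{W_n}\le C\bigl(\|f-fg\|+8\vep_n\|1-g\|\bigr).
\]
Letting $n\to\infty$ gives $\|f-fg\|\ge1/C$ for all $g\in M_x$. Thus $f\notin\ol{fM_x}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{null}]
One direction is Cohen's theorem. Suppose that null sequences factor in $M_x$. After rescaling, every countable subset of $M_x$ lies in $gM_x$ for some $g\in M_x$. Fix $f\in M_x$. By transfinite induction choose $g_\alpha,k_\alpha\in M_x$, for all countable ordinals $\alpha$, such that $f=g_\alpha k_\alpha$ and $g_\beta\in g_\alpha M_x$ whenever $\beta<\alpha$. For some $C$, uncountably many $\alpha$ have $\|k_\alpha\|\le C$.

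The algebra is separable. So for any $\vep>0$, two of these ordinals $\beta<\alpha$ satisfy $\|g_\alpha-g_\beta\|<\vep$. Writing $g_\beta=g_\alpha h$ with $h\in M_x$, we get
\[
\|f-fh\|=\|k_\alpha(g_\alpha-g_\beta)\|\le C\vep.
\]
Thus $f\in\ol{fM_x}$, and Theorem~\ref{ai} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ditkin}]
A Ditkin algebra is strongly regular, and it satisfies the hypothesis of Theorem~\ref{ai} at every point. So each of its maximal ideals has a bounded approximate identity. A strongly regular algebra on a metrizable space with a nonpeak point, such as the algebra $R(K)$ of Proposition~\ref{cheese}, is therefore not a Ditkin algebra.
\end{proof}

\end{document}
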